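\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\def\PP{{\mathbb P}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\GG{{\mathbb G}}
\def\cO{{\mathcal O}}
\def\cZ{{\mathcal Z}}
\def\tX{\widetilde X}

\begin{document}

\title[Varieties far from being uniruled by lines]{Varieties of small degree which are far from being uniruled by lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every large $k$ we construct a normal $k$-dimensional hypersurface of general type whose general linear sections of dimension at least $6\sqrt{k\log k}$ all have geometric genus zero. Hence all but $O(\sqrt{k\log k})$ of the adjoint systems $|K+jH|$, $1\le j\le k$, can be empty on a variety which is not uniruled. We also construct uniruled hypersurfaces of degree $k+2$ on which every covering family of rational curves has degree at least $k^{(1/2-o(1))k}$. In the positive direction, we show that a variety of dimension at least $2s+3$ whose $s$-dimensional linear sections have geometric genus zero is swept out by subvarieties of codimension at most $s$ and of degree bounded in terms of $s$.
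\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^n$ be an irreducible nondegenerate variety of dimension $k$, codimension $c$ and degree $d$. If $d$ is small with respect to $c$, then $X$ is uniruled, and one would like to know its \emph{uniruledness degree} $m(X)$, the least degree of a rational curve through a very general point. For surfaces this question was studied by Horowitz \cite{ho} and Reid \cite{reid}. Knutsen, Novelli and Sarti \cite{kns} proved that $d<2c-4$ implies $m(X)=1$ for $k\geq3$, with one exception, and that this bound is optimal for threefolds.

Their proof first shows that the surface sections of $X$ are ruled, and then uses Mella's classification \cite{mella} of threefolds with such sections. This is an instance of a principle which underlies adjunction theory \cite{bs}: a variety whose linear sections carry no canonical forms should be covered by lines. Write $X_s$ for a general linear section of dimension $s$, and $p_g$ for the geometric genus of a resolution. If $p_g(X_s)=0$, then $|K+jH|$ is empty on a resolution of $X$ for all $j\le k-s$.

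How large must $k$ be, compared with $s$, for this to force $m(X)=1$? For $s=1$ the classical answer is $k\geq3$; see \cite{hoe} for a version without global generation and \cite{af} for related criteria of uniruledness. For toric varieties the question is that of Batyrev and Nill \cite{bn}. Haase, Nill and Payne \cite{hnp} answered it with a bound quadratic in $s$. Dickenstein and Nill \cite{dn} conjectured that $k>2s$ is enough, and proved this for smooth toric varieties. A linear bound also holds for all arithmetically Cohen--Macaulay varieties with rational singularities (Proposition \ref{easy}).

Our main result is that no linear bound holds in general, even if one asks only for uniruledness.

\begin{thm}\label{main}
For every sufficiently large $k$ there is a normal hypersurface $X\subset\PP^{k+1}$ of degree at most $k+3\sqrt{k\log k}$, with resolution $\tX$, such that:
\begin{itemize}
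\item[(i)] $\tX$ is of general type;
\item[(ii)] $H^0(\tX,K_{\tX}+jH)=0$ for all $j\le k+1-6\sqrt{k\log k}$;
\item[(iii)] $p_g(X_s)=0$ for all $s$ with $6\sqrt{k\log k}\le s\le k$.
\end{itemize}
\end{thm}

Since $K_{\tX}+(k+1)H$ has a section on every $k$-dimensional variety, the range in (ii) is asymptotically the largest possible, that of $\PP^k$. We know of no earlier non-uniruled examples with $p_g(X_s)=0$ and $s=o(k)$. Solving for $k$ gives:

\begin{cor}\label{quadr}
For large $s$, the condition $p_g(X_s)=0$ does not imply that $X$ is uniruled when $k=\lfloor s^2/(72\log s)\rfloor$.
\end{cor}

Part of the principle does survive, with no assumption on the degree or the singularities. In Mella's list, the threefolds outside finitely many families are fibered in lines, planes, quadrics or Veronese surfaces. The following is a counterpart in every dimension.

\begin{thm}\label{structure}
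Let $X\subset\PP^n$ be an irreducible variety of dimension $k\geq 2s+3$ with $p_g(X_s)=0$. Then through a very general point of $X$ there passes an irreducible subvariety $F\subseteq X$ with
\[
\operatorname{codim}_XF\le s\qquad\text{and}\qquad \deg F\le(2s+3)^{2s+2}.
\]
In particular $X$ is swept out by linear spaces of any given dimension $r$, once $k$ is large with respect to $r$ and $s$.
\end{thm}

The hypothesis $p_g(X_s)=0$ holds, for instance, if $d\le sc+1$.

Our last theorem concerns the size of $m(X)$ when $X$ is uniruled. In the Castelnuovo range $d\le kc+1$ one always has $m(X)\le d$ (Proposition \ref{easy}). This fails drastically at the first degree beyond that range.

\begin{thm}\label{large}
{\rm (a)} For all integers $r\geq0$ and $b\geq2$ there is a uniruled hypersurface $X$ of dimension $k=2r+b+1$ and degree $k+2$ with $m(X)\geq4b^r$. Hence for $k\to\infty$ there are uniruled hypersurfaces of dimension $k$ and degree $k+2$ with
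\[ m(X)\geq k^{(1/2-o(1))k}. \]

{\rm (b)} For all integers $k\geq2$ and $b\geq3$ there is a rational hypersurface $X$ of dimension $k$ and degree $(k+3)(b+1)$ with $m(X)\geq b^k/2$.
\end{thm}

For rational surfaces, Schicho \cite{sch} bounded the degree of a parametrization, and hence $m(X)$, by a polynomial in $d$. By (b), any such polynomial in dimension $k$ must have degree at least $k$.

The examples are hypersurfaces with prescribed Newton polytope. We use Khovanskii's description of their adjoint forms \cite{kh} and the description of their canonical class by the Fine interior \cite{bat}. In dimension three, the polytopes with nonempty Fine interior and no interior lattice point are listed in \cite{bks}. The point of Theorem \ref{main} is that in high dimension such a polytope can absorb almost $n$ copies of the standard simplex $\Sigma=\operatorname{conv}(0,e_1,\dots,e_n)$ without acquiring an interior lattice point.

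\begin{prop}\label{polytope}
For every sufficiently large $n$ there is an $n$-dimensional lattice polytope $P\subset\RR^n$ such that:
\begin{itemize}
\item[(i)] some $w\in\RR^n$ satisfies $u(w)>\min_Pu+1$ for every nonzero integral linear form $u$;
\item[(ii)] $P+j\Sigma$ has no interior lattice point for $0\le j\le n-5\sqrt{n\log n}-4$.
\end{itemize}
\end{prop}

We obtain $P$ from a random set system, by first moment estimates of a standard kind \cite{as}. The proof of Theorem \ref{structure} uses the differentiation method of Ein, K\"uchle and Lazarsfeld \cite{ekl}, as developed by Nakamaye \cite{nak} and by Ambro and Ito \cite{ai}. We apply it on a linear section of bounded dimension and then glue the resulting subvarieties. The large weights in Theorem \ref{large}(a) are in the spirit of those of threshold functions \cite{has}. For other extreme varieties of high dimension, see \cite{etw}.

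Section \ref{basic} fixes notation and collects the toric facts. Section \ref{positive} contains the positive results. Proposition \ref{polytope} and Theorem \ref{main} are proved in Section \ref{random}, and Theorem \ref{large} in Section \ref{degree}. Section \ref{final} gives a smooth example and lists what we do not settle.

\section{Basic definitions and notation}\label{basic}

All varieties are complex, reduced and irreducible, and $\log$ is the natural logarithm.

\subsection{Uniruledness degree and linear sections}
For $X\subset\PP^n$ we denote by $\tX$ a resolution and by $H$ the pullback of the hyperplane class. We use the optimal form of the theorem of Miyaoka and Mori.

\begin{thm}[{\cite{jlr}}]\label{bb}
Let $Y$ be a smooth projective variety of dimension $k$, let $H$ be a nef divisor, and let $C\subset Y$ be an irreducible curve with $K_Y\cdot C<0$. Then every point of $C$ lies on a rational curve $R$ with
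\[ H\cdot R\le(k+1)\,\frac{H\cdot C}{-K_Y\cdot C}. \]
\end{thm}

The value of the constant matters only in Proposition \ref{easy}.

\begin{lemma}\label{lower}
If $X$ is uniruled and $K_{\tX}+tH$ is pseudoeffective for some $t>0$, then $m(X)\geq2/t$.
\end{lemma}

\begin{proof}
A rational curve $R\subset\tX$ through a very general point is free \cite[II.3.11]{kol}. Thus $K_{\tX}\cdot R\le-2$, and $R$ moves in a covering family, so $(K_{\tX}+tH)\cdot R\geq0$.
\end{proof}

\begin{lemma}\label{sections}
If $1\le s\le k$ and $H^0(K_{\tX}+(k+1-s)H)=0$, then $p_g(X_s)=0$.
\end{lemma}

\begin{proof}
Let $S\subset\tX$ be the pullback of a general hyperplane. For $j\geq2$ the map $H^0(K_{\tX}+jH)\to H^0(K_S+(j-1)H)$ is onto, by Kawamata--Viehweg vanishing. After $k-s$ steps we get $H^0(K_{\tX_s}+H)=0$, and so $H^0(K_{\tX_s})=0$.
\end{proof}

\subsection{Hypersurfaces with given Newton polytope}\label{toric}
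Let $n\geq3$, and let $A\subset\ZZ^n$ be a finite set whose convex hull $P$ has dimension $n$. Let $X_A\subset\PP^n$ be the closure of the zero locus, in the torus, of a general Laurent polynomial with exponents in $A$.

Choose a smooth projective toric variety $V$ whose fan refines the normal fans of $P$ and $\Sigma$. Denote by $D_\rho$ its boundary divisors and by $u_\rho$ the corresponding primitive linear forms. The monomials of $A$ generate the big line bundle associated with $D_P=-\sum(\min_Pu_\rho)D_\rho$. By Bertini's theorem, the strict transform $\tX\in|D_P|$ of $X_A$ is smooth, irreducible and transversal to all orbits. By adjunction, $K_{\tX}+tH$ is the restriction of
\begin{equation}\label{adj}
K_V+D_P+tH=-\sum_\rho\Big(\min_{P+t\Sigma}u_\rho+1\Big)D_\rho\qquad(t\geq0).
\end{equation}
The next lemma is standard, cf.\ \cite{kh,bat}.

\begin{lemma}\label{dict}
{\rm (i)} Let $t\geq0$ and $w\in\RR^n$, and suppose that $u(w)\geq\min_{P+t\Sigma}u+1$ for every nonzero integral linear form $u$. Then $K_{\tX}+tH$ is pseudoeffective. If all the inequalities are strict, it is big.

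{\rm (ii)} If $j\geq1$ is an integer and $P+j\Sigma$ has no interior lattice point, then $H^0(K_{\tX}+jH)=0$.
\end{lemma}

\begin{proof}
(i) Adding $\sum u_\rho(w)D_\rho\sim_\RR0$ to \eqref{adj} gives an effective divisor supported on the boundary. It restricts to an effective divisor on $\tX$. If the inequalities are strict, its support is the whole boundary, which supports an ample divisor, so the restriction is big.

(ii) The sections of $K_V+D_P+jH$ are spanned by the interior lattice points of $P+j\Sigma$. They surject onto $H^0(K_{\tX}+jH)$ because $H^1(K_V+jH)=0$.
\end{proof}

\section{Varieties with linear sections of geometric genus zero}\label{positive}

We start with what follows formally from Theorem \ref{bb}. For $k\geq5$, the case $p=2$ of part (i) contains the bound of \cite{kns} for embedded varieties.

\begin{prop}\label{easy}
Let $X\subset\PP^n$ be nondegenerate, of dimension $k$, codimension $c\geq1$ and degree $d$.
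\begin{itemize}
\item[(i)] If $d\le pc+1$ for an integer $p\le k$, then $X$ is uniruled and $m(X)\le d$. If moreover $p<k$, then $m(X)<(k+1)/(k-p)$.
\item[(ii)] If $X$ is arithmetically Cohen--Macaulay with rational singularities, $p_g(X_s)=0$ and $k\geq4s-1$, then $m(X)=1$.
\end{itemize}
\end{prop}

\begin{proof}
Let $C\subset\tX$ be a general curve section, of genus $g$. In case (i), Castelnuovo's bound gives
\[ 2g\le2\sum_{i\geq1}\max(d-1-ic,0)\le(p-1)(d-1). \]
Hence $-K_{\tX}\cdot C=(k-1)d+2-2g\geq(k-p)d+p+1\geq k+1$, and Theorem \ref{bb} gives both estimates.

In case (ii) the dualizing sheaf of $X_s$ has no sections, so the $h$-vector of $X$ has $h_i=0$ for $i>s$. Then $g=\sum_{i\geq1}(i-1)h_i\le(s-1)(d-1)$. The computation above applies with $p=2s-1$ and gives $m(X)<2$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{structure}.}
We may assume $d>(2s+3)^{2s+2}$, since otherwise we take $F=X$.

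Fix a very general flag $x\in X_{s+1}\subset\dots\subset X_{2s+3}$ and a large integer $j$. For a linear section $Y\ni x$ and a positive integer $w$, let $V(Y,x,w)$ be the space of forms of degree $j$ whose restriction to $Y$ vanishes at $x$ to order at least $jw$. Let $B(Y,x,w)\subseteq Y$ be their common zero locus, and put
\[ r(N,w)=N-\dim_xB(X_N,x,w). \]
On the blow-up of $X_N$ at $x$, with exceptional divisor $E$, the divisor $H-wE$ has volume at least $d-w^N$. By Fujita approximation \cite[Thm.~11.4.11]{laz}, we can choose $j$ so large and divisible that the following holds for $s+2\le N\le2s+2$: on a resolution of the linear system $V(X_N,x,N+1)$, its moving part $M$ satisfies
\begin{equation}\label{fujita}
M^N>j^N\big(d-(N+1)^N-1\big).
\end{equation}

\emph{Step 1: choice of $N$.} We claim that $r(s+1,s+2)\le s$. Otherwise $x$ is an isolated base point of $V(X_{s+1},x,s+2)$. The multiplier ideal of this system on $\tX_{s+1}$, taken with coefficient $(s+1)/(j(s+2))$, then has $x$ as an isolated point of its cosupport. By Nadel vanishing, $K_{\tX_{s+1}}+H$ has a nonzero section. Restricting it to a general hyperplane contradicts $p_g(X_s)=0$.

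The function $r(N,w)$ is nonincreasing in $w$. Moreover $B(X_N,x,w)$ is contained in the intersection of $B(X_{N+1},x,w)$ with a general hyperplane through $x$. So $r(N+1,w)\le r(N,w)$ whenever $r(N,w)<N$. The $s+2$ numbers $r(N,N)$, for $s+2\le N\le2s+3$, therefore form a nonincreasing sequence in $\{0,\dots,s\}$. Two consecutive terms agree, so for some $N$ with $s+2\le N\le2s+2$ we have
\begin{equation}\label{stable}
r:=r(N,N)=r(N,N+1)=r(N+1,N)\le s.
\end{equation}
By \eqref{fujita} we have $r\geq1$. Put $Y=X_N$, and let $Z\ni x$ be a component of $B(Y,x,N)$ of dimension $N-r\geq2$. By \eqref{stable} it is also a component of $B(Y,x,N+1)$.

\emph{Step 2: the degree of $Z$.} We first check that every form in $V(Y,x,N+1)$ vanishes on $Y$ to order at least $j$ along $Z$, cf.\ \cite[Prop.~2.3]{ekl}. Extend the form to a family $\sigma(x',\cdot)\in V(Y,x',N+1)$, for $x'$ near $x$. Let $\mathcal B\subset Y\times Y$ be the irreducible family of base components to which $Z$ belongs. The derivatives of $\sigma$ of order at most $j$ with respect to $x'$ lie in $V(Y,x',N)$, so they vanish on $\mathcal B$. As $\mathcal B$ contains the diagonal, it dominates the second factor. Hence the $x'$-directions span its normal space at a general point. It follows that $\sigma$ vanishes to order at least $j$ along $\mathcal B$, as required.

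Now intersect $Y$ with $N-r$ general hyperplanes and $r$ general members of $V(Y,x,N+1)$. The intersection has $\deg Z$ isolated points on $Z$, each of multiplicity at least $j^r$. It also has $M^r\cdot H^{N-r}$ points outside the base locus. Since $M$ and $H$ are nef and $jH-M$ is effective, B\'ezout's inequality gives
\[ j^rd\geq j^r\deg Z+M^r\cdot H^{N-r}\geq j^r\deg Z+j^{r-N}M^N. \]
By \eqref{fujita}, $\deg Z\le(N+1)^N\le(2s+3)^{2s+2}$.

\emph{Step 3: gluing.} Let $\GG$ be the Grassmannian of linear spaces $\Lambda\ni x$ of codimension $k-N$ in $\PP^n$. The variety $Z$ belongs to an irreducible closed family $\cZ\subset\GG\times X$ dominating $\GG$. Its general fiber is a union of $(N-r)$-dimensional components of $B(X\cap\Lambda,x,N)$, all passing through $x$. Let $F$ be the image of $\cZ$ in $X$. For general $y\in F$, the fiber $\cZ^y$ lies in $\GG_y=\{\Lambda\in\GG:y\in\Lambda\}$. We claim that $\cZ^y=\GG_y$.

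Take a general point $(\Lambda,y)\in\cZ$ and a general linear space $\Lambda'\supset\Lambda$ of dimension $\dim\Lambda+1$. Let $\GG'\subset\GG$ be the space of hyperplanes of $\Lambda'$ through $x$. The component $\cZ'$ of $\cZ|_{\GG'}$ through $(\Lambda,y)$ dominates $\GG'$ and has dimension $\dim\GG'+N-r$. Its image in $X$ is irreducible, contains $x$ and lies in $B(X\cap\Lambda',x,N)$. By \eqref{stable} this image has dimension at most $N+1-r$. So the fiber of $\cZ'$ over $y$ has dimension at least $\dim\GG'-1$, and it must be all of $\GG'\cap\GG_y$.

Thus $\cZ^y\supseteq\GG'\cap\GG_y$ for general $\Lambda'$. As $\Lambda'$ varies, the tangent spaces of $\GG'\cap\GG_y$ at $\Lambda$ span that of $\GG_y$. Since $\cZ^y$ is smooth at $\Lambda$, the claim follows.

As $\GG_y$ has codimension $k-N$ in $\GG$, we get $\dim F=k-r$. The projection of $F$ from $x$ has dimension at least $k-r-1>k-N$. By Bertini's theorem, $F\cap\Lambda$ is irreducible and generically reduced of dimension $N-r$ for general $\Lambda\in\GG$. It is therefore the fiber of $\cZ$ over $\Lambda$, and $\deg F=\deg Z$.

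For the last assertion we may assume that $F$ is not linear. Project it finitely and birationally onto a hypersurface. A hypersurface of bounded degree and large dimension contains a linear space of given dimension through each of its points. For a general point, the strict transform of this space in $F$ has degree one, so it is linear.
\hfill$\square$

\section{Hollow polytopes from random set systems}\label{random}

Throughout this section $n$ is large, $[n]=\{1,\dots,n\}$, and
\[
p=\sqrt{\frac{\log n}{n}},\qquad b=\lceil2\log_2n\rceil,\qquad \ell=\lceil3pn\rceil,\qquad T=\lceil2pn\rceil+2.
\]
Note that $pn=\sqrt{n\log n}$ and $\ell+T\le5\sqrt{n\log n}+4$.

Suppose we are given sets $S_{i,a}\subseteq[n]\setminus\{i\}$ for $i\in[n]$ and $1\le a\le b$. Call a nonempty set $I\subseteq[n]$ \emph{closed} if $S_{i,a}\cap I\neq\emptyset$ for all $i\in I$ and all $a$.

\begin{lemma}\label{sets}
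The sets $S_{i,a}$ can be chosen so that:
\begin{itemize}
\item[(1)] $|S_{i,a}|\le2pn$ for all $i$ and $a$;
\item[(2)] every closed set has more than $1/(2p)$ elements;
\item[(3)] every set of $\ell$ elements contains a closed set.
\end{itemize}
\end{lemma}

\begin{proof}
Put each element of $[n]\setminus\{i\}$ in $S_{i,a}$ with probability $p$, all choices being independent. We show that each property fails with probability $o(1)$.

By Chernoff's inequality, (1) fails with probability at most $nb\,e^{-pn/3}$.

Let $|I|\le1/(2p)$. Each $S_{i,a}$ meets $I$ with probability at most $1/2$, so $I$ is closed with probability at most $2^{-b|I|}\le n^{-2|I|}$. Hence (2) fails with probability at most $\sum_{h\geq1}n^{h}n^{-2h}=1/(n-1)$.

Suppose that a set of $\ell$ elements contains no closed set. Every nonempty subset of it has an element $i$ such that some $S_{i,a}$ misses that subset. Removing such elements one at a time, we can list the set as $i_1,\dots,i_\ell$ and find $a_1,\dots,a_\ell$ with
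\[ S_{i_h,a_h}\cap\{i_{h+1},\dots,i_\ell\}=\emptyset\qquad\text{for all }h. \]
There are at most $(nb)^\ell$ such lists, and for each the displayed event has probability $(1-p)^{\ell(\ell-1)/2}$. Since $p\ell\geq3\log n$, property (3) fails with probability at most
\[ \big(nb\,e^{-p(\ell-1)/2}\big)^\ell\le\big(2b/\sqrt n\big)^\ell. \qedhere\]
\end{proof}

Fix such sets, and let $P$ be the convex hull of
\begin{equation}\label{defA}
A=\{0\}\cup\{Te_i\}_{i}\cup\{v_{i,a}\}_{i,a},\qquad\text{where}\quad v_{i,a}=-e_i+\sum_{h\in S_{i,a}}e_h.
\end{equation}

\noindent\textbf{Proof of Proposition \ref{polytope}.}
(i) Put $w=(2p,\dots,2p)$, and let $u=(u_1,\dots,u_n)$ be a nonzero integral linear form. There are three cases.

If $\nu=\min_iu_i\le-1$, then $u(w)\geq2pn\,\nu$ and $\min_Pu\le T\nu$. So $u(w)-\min_Pu\geq T-2pn\geq2$.

If all $u_i\geq0$ and $\min_Pu\le-1$, the inequality holds because $u(w)>0$.

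In the remaining case all $u_i\geq0$ and $\min_Pu=0$. Let $I=\{i:u_i>0\}$. For $i\in I$, the inequality $u(v_{i,a})\geq0$ forces $S_{i,a}$ to meet $I$. So $I$ is closed, and by (2) we have $u(w)\geq2p|I|>1$.

(ii) We need two properties of an arbitrary point $y\in P$. First,
\begin{equation}\label{pos}
\sum_i\max(y_i,0)\le T.
\end{equation}
Indeed the left side is convex in $y$, and the inequality holds on $A$ by (1).

Second, $y$ has fewer than $\ell$ negative coordinates. Indeed, if $I$ is closed then the form $\sum_{i\in I}y_i$ is nonnegative on $A$, hence on $P$. So $\{i:y_i<0\}$ contains no closed set, and (3) applies.

Now let $z$ be an interior lattice point of $P+j\Sigma$. For small $\varepsilon>0$ the point $z-(\varepsilon,\dots,\varepsilon)$ still lies in $P+j\Sigma$. Hence there is $y\in P$ with $z_i>y_i$ for all $i$ and $\sum(z_i-y_i)<j+1$. If $y_i\geq0$, then $z_i\geq1$. Therefore, by \eqref{pos},
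\[ j+1>\sum_{i:\,y_i\geq0}(1-y_i)\geq(n-\ell+1)-T. \]
This gives $j>n-\ell-T\geq n-5\sqrt{n\log n}-4$.
\hfill$\square$
\bigskip

\noindent\textbf{Proofs of Theorem \ref{main} and Corollary \ref{quadr}.}
Put $n=k+1$ and $X=X_A$, with $A$ as in \eqref{defA}. For large $k$ we have $5\sqrt{n\log n}+4\le6\sqrt{k\log k}$. So (i) and (ii) follow from Proposition \ref{polytope} and Lemma \ref{dict}, and (iii) follows from (ii) and Lemma \ref{sections}.

The equation of $X$ is a general combination of the monomials $x_1\cdots x_n\,x^v$, $v\in A$, homogenized by $x_0$. These have no common factor, so $\deg X=n+T\le k+3\sqrt{k\log k}$.

It remains to prove normality. By Bertini's theorem, $X$ is smooth outside the coordinate subspaces of codimension two. Along each of them $X$ has multiplicity at most one. For $\{x_0=x_i=0\}$, use the monomial given by $v=Te_h$ with $h\neq i$. For $\{x_i=x_h=0\}$ with $i,h\in[n]$, the set $\{i,h\}$ is not closed by (2). After exchanging $i$ and $h$ if necessary, we have $h\notin S_{i,a}$ for some $a$, and we use $v=v_{i,a}$. Hence the hypersurface $X$ is regular in codimension one, and so it is normal.

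For the corollary, $k=\lfloor s^2/(72\log s)\rfloor$ satisfies $\log k\le2\log s$, so $6\sqrt{k\log k}\le s$.
\hfill$\square$
\bigskip

If $I$ is closed, then $X$ has multiplicity $|I|$ along the subspace $\{x_i=0:i\in I\}$, which has codimension $|I|$ in $\PP^n$. These singularities are not rational, which is why Proposition \ref{easy}(ii) does not apply.

\section{Hypersurfaces of large uniruledness degree}\label{degree}

\noindent\textbf{Proof of Theorem \ref{large}(a).}
Denote the standard basis of $\ZZ^{k+2}$ by
\[ p_0,\dots,p_r,\qquad q_0,\dots,q_r,\qquad z_0,\dots,z_b. \]
The character lattice of the torus of $\PP^{k+1}$ is the sublattice $M$ of vectors with coordinate sum zero. In it, $\Sigma$ is the convex hull of the basis vectors translated by $-z_0$. Define a linear form $\omega$ by $\omega(p_i)=b^i$, $\omega(q_i)=-b^i$ and $\omega(z_h)=0$. Put
\[ A=\{y\in M:\ \text{all coordinates of }y\text{ are}\geq-1\text{, and }\omega(y)\geq0\}, \]
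and let $P$ be the convex hull of $A$. Note that $0\in A$.

We claim that an integral form $u$ on $M$ which is nonnegative on $A$ is a nonnegative integral multiple of $\omega$. Extend $u$ to $\ZZ^{k+2}$ by $u(z_0)=0$. Since $\pm(z_h-z_0)\in A$, all $u(z_h)$ vanish. Since $\pm(p_i+q_i-z_0-z_1)\in A$, we have $u(q_i)=-u(p_i)$. The vectors
\[ bp_i+q_{i+1}-\sum_hz_h\qquad\text{and}\qquad bq_i+p_{i+1}-\sum_hz_h \]
lie in $A$, so $u(p_{i+1})=b\,u(p_i)$. Finally $p_0-z_0\in A$ gives $u(p_0)\geq0$. This proves the claim. In particular $P$ has full dimension, and $\omega$ is the primitive normal of a facet.

Let $\mathbf 1$ be the sum of the basis vectors. The set $A$ contains the points $y_h=(k+2)z_h-\mathbf 1$, and there are at least three of them. So each coordinate has minimum $-1$ on $A$, and $X=X_A$ has degree $k+2$.

We show that $X$ is uniruled. Let $V'\to\PP^{k+1}$ be the toric blow-up given by the star subdivision at $\omega$, and let $X'\subset V'$ be the strict transform of $X$. Any two ray generators of $V'$ attain their minima on $A$ at a common point $y_h$. Hence $X'$ contains no orbit of codimension two. Choose $V$ in Subsection \ref{toric} so that it dominates $V'$, and let $L$ be the pullback to $\tX$ of a very ample divisor of $V'$.

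Intersect \eqref{adj}, for $t=0$, with $L^{k-1}$ on $\tX$. If $D_\rho$ is exceptional over $V'$, then $D_\rho\cap\tX$ has image of dimension at most $k-2$ in $X'$, so it contributes nothing. The coordinate hyperplanes have coefficient $0$. The divisor $D_\omega$ has coefficient $-1$, and $\tX$ meets its open orbit because $\omega$ defines a facet. Therefore $K_{\tX}\cdot L^{k-1}<0$, and $X$ is uniruled by Theorem \ref{bb}.

Put $t=1/(2b^r)$ and $w=t(p_r-z_0)\in t\Sigma$. Let $u\neq0$ be integral. If $\min_Pu\le-1$, then $u(w)\geq\min_{t\Sigma}u\geq\min_{P+t\Sigma}u+1$. Otherwise $u=\lambda\omega$ with $\lambda\geq1$, and $u(w)-\min_{P+t\Sigma}u=2\lambda tb^r\geq1$. Lemmas \ref{dict} and \ref{lower} now give $m(X)\geq4b^r$.

For the asymptotic statement take $r=\lfloor(k-k/\log k)/2\rfloor$, so that $b\geq k/\log k-1$.
\hfill$\square$
\bigskip

\noindent\textbf{Proof of Theorem \ref{large}(b).}
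Put $n=k+1$ and $N=n+1$. Define two bases of $\ZZ^n$ by
\[ f_1=e_1,\quad f_i=e_i+be_{i-1}\ \ (i>1),\qquad v_n=f_n,\quad v_i=f_i+Nf_{i+1}\ \ (i<n). \]
Let $A=\{0,v_1,\dots,v_n\}$ and $X=X_A$. The monomials $x^{v_i}$ are coordinates on the torus, and in them $X$ is a hyperplane, so $X$ is rational. The $v_i$ have nonnegative coordinates, and the largest coordinate sum is $(N+1)(b+1)$. This is the degree of $X$.

Let $u\neq0$ be integral, and put $\zeta_i=u(v_i)$ and $\eta_i=u(f_i)$. We claim that
\begin{equation}\label{alt}
\max_i|\zeta_i|\geq N\qquad\text{or}\qquad|u(e_n)|\geq b^k/2.
\end{equation}
Suppose that $|\zeta_i|\le N-1$ for all $i$. Then $\eta_1=\sum(-N)^{i-1}\zeta_i$ is nonzero, since the first nonzero $\zeta_i$ is not divisible by $N$. From $N\eta_{i+1}=\zeta_i-\eta_i$ we get $|\eta_i|\le|\eta_1|$ for all $i$, by induction. As $u(e_n)=\sum(-b)^{n-i}\eta_i$ and $b\geq3$, it follows that
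\[ |u(e_n)|\geq|\eta_1|\,(b^k-b^{k-1}-\dots-1)\geq b^k/2. \]
This proves \eqref{alt}.

Let $\beta$ be the barycenter of the simplex $P$, and put $t=4/b^k$ and $w=\beta+te_n/2$. Then
\[ u(w)-\min_{P+t\Sigma}u\geq\frac1N\max_i|\zeta_i|+\frac t2|u(e_n)|\geq1 \]
by \eqref{alt}. Lemmas \ref{dict} and \ref{lower} give $m(X)\geq b^k/2$.
\hfill$\square$

\section{Final remarks}\label{final}

The varieties above are singular. A weaker form of Theorem \ref{main} holds for smooth varieties, with $\sqrt k$ as the order of the codimension of the sections instead of their dimension.

\begin{example}
Let $r\geq1$, and put $q=2r+2$, $e=3r+3$, $\delta=2r+4$ and $k=6r^2+15r+4$. Let $H_1$ and $H_2$ be the hyperplane classes of $\PP^k\times\PP^{e-1}$. For general forms $f_1,\dots,f_e$ of degree $\delta$ on $\PP^k$, let $X$ be the locus of points $(x,y)$ where $(f_1(x),\dots,f_e(x))$ is a multiple of $(y_1^q,\dots,y_e^q)$.

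This is the zero locus of a general section, in a generating space, of the bundle $(\cO^{\oplus e}/\cO(-qH_2))(\delta H_1)$. So $X$ is smooth of dimension $k$. It is connected, since its fibers over $\PP^{e-1}$ are. The divisor $E=\{f_1=\dots=f_e=0\}\times\PP^{e-1}$ of $X$ has class $\delta H_1-qH_2$, and by adjunction
\[ K_X=(r+3)H_1-(r+1)H_2\equiv H_1+\tfrac12E. \]
Since $H_1$ is big on $X$, the variety $X$ is of general type.

Embed $X$ by $H=H_1+H_2$. A section of $K_X+rH=(2r+3)H_1-H_2$ vanishes on $E$. It therefore gives a section of $-H_1+(q-1)H_2$, which must vanish on every fiber over $\PP^{e-1}$. So $H^0(K_X+rH)=0$. By Lemma \ref{sections}, the general linear sections of $X$ of codimension less than $r$ have geometric genus zero.
\end{example}

We do not determine the exact dimension from which $p_g(X_s)=0$ forces $m(X)=1$. In particular, we do not know whether the logarithm in Theorem \ref{main} can be removed. Theorem \ref{large} gives only lower bounds, and we prove no upper bound for $m(X)$ in terms of $k$ and $d$ valid for all uniruled varieties.

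\end{document}
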